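\documentclass[leqno]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{outline}[equation]{Outline}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Rup}{\mathrm{R}}
\newcommand{\Lcont}{L^{\mathrm{cont}}}
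\newcommand{\PrL}{\mathbf{Pr}^{\mathrm{L}}}
\newcommand{\Prdual}{\mathbf{Pr}^{\mathrm{dual}}}
\newcommand{\Catperf}{\mathbf{Cat}^{\mathrm{perf}}}
\newcommand{\Catinfty}{\mathbf{Cat}_{\infty}}
\newcommand{\Piinfty}{\Pi_{\infty}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{\Large Localizing invariants of constructible sheaves,\\
one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bai and Haine showed that a finitary localizing invariant of the
$\infty$-category of constructible sheaves on an exodromic stratified
$\infty$-topos is a direct sum of contributions from the strata. We give a short
proof of this theorem, and of its version for functor $\infty$-categories, in
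full generality. The proof uses no recollements and no semi-orthogonal
decompositions. It splits off the strata one at a time, in any order, using a
single observation: a functor that vanishes away from one stratum is the same
thing as a functor on that stratum.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of a theorem of Bai and Haine \cite{BH}, which
expresses the localizing invariants of an $\infty$-category of constructible
sheaves in terms of the strata. Their setting is that of \emph{exodromic
stratified $\infty$-topoi} \cite{HPT}. It covers, for instance, Whitney
stratifications and locally finite subanalytic stratifications. On such a pair
$(\Xcal,P)$, constructible sheaves are functors out of a small
$\infty$-category $\Piinfty(\Xcal,P)$ of exit paths, which maps to the poset
$P$. The theorem therefore comes down to a statement about functor
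$\infty$-categories, which we give first.

Throughout, $\Tcal$ is a cocomplete stable $\infty$-category,
$L\colon\Catperf\to\Tcal$ is a localizing invariant with continuous extension
$\Lcont$, and $\Ecal$ is a dualizable presentable stable $\infty$-category.

\begin{theorem}[Bai--Haine; Corollary~\ref{cor:functors}]\label{thm:functors}
Let $\Ccal$ be a small $\infty$-category equipped with a functor to a poset $P$,
with fibers $\Ccal_p$. Assume that $L$ is finitary or that $P$ is finite. Then
left Kan extension from the fibers induces a natural equivalence
\[
  \bigoplus_{p\in P}\Lcont(\Fun(\Ccal_p,\Ecal))
  \xrightarrow{\ \sim\ }\Lcont(\Fun(\Ccal,\Ecal)).
\]
\end{theorem}

Taking $\Ccal=\Piinfty(\Xcal,P)$ gives the main theorem of \cite{BH}.

\begin{theorem}[Bai--Haine; Corollary~\ref{cor:topoi}]\label{thm:topoi}
Suppose that $(\Xcal,P)$ is an exodromic stratified $\infty$-topos with strata
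$\Xcal_p$, and that $L$ is finitary or $P$ is finite. Then, naturally,
\[
  \Lcont(\Cons_P(\Xcal;\Ecal))
  \simeq\bigoplus_{p\in P}\Lcont(\LC(\Xcal_p;\Ecal))
  \simeq\bigoplus_{p\in P}\Lcont(\Fun(\Piinfty(\Xcal_p),\Ecal)),
\]
where $\LC$ stands for locally constant sheaves and $\Piinfty(\Xcal_p)$ for the
shape of $\Xcal_p$.
\end{theorem}

\begin{remark}[why no recollement is needed]
Restriction to a stratum need not be strongly left adjoint, so in general one
cannot apply $\Lcont$ to it. Bai and Haine get around this by constructing a new
recollement. We get around it by using restriction only as a right adjoint.

Choose any $p\in P$. Left Kan extension embeds the functors on the complement of
$\Ccal_p$ into $\Fun(\Ccal,\Ecal)$. The Verdier quotient is the
$\infty$-category $\Fun_p(\Ccal,\Ecal)$ of functors that vanish outside
$\Ccal_p$. The composite
\[
  \Fun(\Ccal_p,\Ecal)\xrightarrow{\text{left Kan extension}}\Fun(\Ccal,\Ecal)
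  \xrightarrow{\text{quotient}}\Fun_p(\Ccal,\Ecal)
\]
is left adjoint to the restriction $\Fun_p(\Ccal,\Ecal)\to\Fun(\Ccal_p,\Ecal)$,
which is an equivalence. So the localization sequence splits, and the $p$-th
summand comes off. Induction and passage to a filtered colimit finish the proof.
\end{remark}

\begin{remark}[earlier proofs]
We know of two earlier routes to Theorem~\ref{thm:functors}.
\begin{enumerate}
\item The proof in \cite[\S\S1.3, 2 \& 3.1]{BH} starts from the recollement
attached to an open-closed decomposition of $P$. Using a lemma on adjoints of
fibers of natural transformations, it constructs a left adjoint to extension by
zero. It then shows that this adjoint belongs to a second recollement, to which
Efimov's additivity result for semi-orthogonal decompositions
\cite[Remark 1.76 \& Proposition 4.6]{Efimov} applies. Lemma~\ref{lem:support}
and Proposition~\ref{prop:one_stratum} below replace all of these steps.

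\item As pointed out in \cite[\S3.1]{BH}, one can also use Efimov's result on
poset-indexed semi-orthogonal decompositions \cite[Proposition 4.14]{Efimov}.
Lehner \cite{Lehner} does so for presheaves on a poset. Here one verifies
semi-orthogonality and generation, and the cited result does the remaining work.
That work consists of passing to the subcategories generated by finitely many
components, reducing to two components, and turning a two-term decomposition
into a split exact sequence. Lemma~\ref{lem:support} takes about as long as
verifying the hypotheses of that result, and afterwards we need only the
defining properties of $\Lcont$.
\end{enumerate}
Both routes depend on semi-orthogonality, so their inductions follow the order
of $P$. The two subcategories that we separate at each step need not be
semi-orthogonal in either direction (Example~\ref{ex:not_semiorthogonal}).
\end{remark}

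\begin{remark}[what is borrowed]
The reduction to finite subsets of $P$ and the deduction of
Theorem~\ref{thm:topoi} from Theorem~\ref{thm:functors} are as in \cite{BH}.
Lemma~\ref{lem:support} is the familiar extension by zero from a locally closed
subset. When $p$ is minimal, our localization sequence is the analogue of the
open-closed sequence used in the continuous K-theory of sheaves; see for example
\cite[Lemma 5.17]{Zhu}. For general $p$, the quotient functor is a derived form
of the splitting functor in L\"uck's computation of the K-theory of modules over
an EI-category \cite[\S\S9--10]{Lueck}. Finally, Bai and Haine, who were
motivated by an argument of Beilinson \cite[Lemma 3.2]{Beilinson}, already use a
split Verdier sequence directly for their companion result on sheaves with
compact stalks \cite[\S3.2]{BH}. We do not revisit that result.
\end{remark}

\begin{outline}
Section~\ref{sec:background} collects standard facts, and an expert can skip it.
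Section~\ref{sec:support} contains the one computation that we need.
Section~\ref{sec:splitting} deduces the two theorems.
\end{outline}

\section{Background}\label{sec:background}

We fix our conventions on localizing invariants in \S\ref{subsec:dualizable}.
The material in \S\ref{subsec:exodromy} serves only to translate
Theorem~\ref{thm:functors} into Theorem~\ref{thm:topoi}.

\subsection{Dualizable \texorpdfstring{$\infty$}{infinity}-categories and their
invariants}\label{subsec:dualizable}

\begin{recollection}
Let $\PrL$ denote the $\infty$-category of presentable $\infty$-categories and
left adjoints. We write $f^{\Rup}$ for the right adjoint of a morphism $f$ of
$\PrL$, and call $f$ \emph{strongly left adjoint} if $f^{\Rup}$ preserves
colimits. A presentable stable $\infty$-category is \emph{dualizable} if it is a
retract in $\PrL$ of a compactly generated stable $\infty$-category. Dualizable
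$\infty$-categories and strongly left adjoint functors form a subcategory
$\Prdual\subset\PrL$. Ind-completion embeds the $\infty$-category $\Catperf$ of
small idempotent complete stable $\infty$-categories into $\Prdual$.
\end{recollection}

\begin{recollection}
A sequence in $\Catperf$ or $\Prdual$ is \emph{exact} if it is both a fiber and
a cofiber sequence. A functor from either $\infty$-category to $\Tcal$ is a
\emph{localizing invariant} if it preserves zero objects and carries exact
sequences to fiber sequences. It is \emph{finitary} if it also preserves
filtered colimits. By \cite[\S4.2]{Efimov}, the invariant $L$ has a unique
extension to a localizing invariant $\Lcont\colon\Prdual\to\Tcal$, which is
finitary when $L$ is.
\end{recollection}

The following descriptions of colimits and Verdier quotients are standard
\cite{Efimov}. We include the proofs to keep the note self-contained.

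\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item A cocone $(f_a\colon\Acal_a\to\Bcal)_a$ on a small diagram in $\Prdual$ is
a colimit if the right adjoints $f_a^{\Rup}$ exhibit $\Bcal$ as the limit of the
$\infty$-categories $\Acal_a$.

\item Let $f\colon\Acal\to\Bcal$ be a fully faithful morphism of $\Prdual$. Then
the inclusion of $\Kcal=\ker(f^{\Rup})$ into $\Bcal$ has a left adjoint $q$, and
$\Acal\xrightarrow{f}\Bcal\xrightarrow{q}\Kcal$ is an exact sequence in
$\Prdual$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis says that the cocone is a colimit in $\PrL$
\cite[Corollary 5.5.3.4 \& Theorem 5.5.3.18]{HTT}. It remains to see that a left
adjoint $h$ out of $\Bcal$ is strongly left adjoint once every $hf_a$ is. In
that case every $f_a^{\Rup}h^{\Rup}$ preserves colimits. The $f_a^{\Rup}$
preserve colimits and are jointly conservative, so $h^{\Rup}$ preserves colimits
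too.

(2) Limits in $\PrL$ are computed on underlying $\infty$-categories
\cite[Proposition 5.5.3.13]{HTT}, so $\Kcal$ is presentable, stable, and closed
under colimits in $\Bcal$. The functor $q=\cofib(ff^{\Rup}\to\id)$ lands in
$\Kcal$ because $f$ is fully faithful. It is left adjoint to the inclusion
because mapping spectra from the image of $f$ to $\Kcal$ vanish. Thus $q$ is
strongly left adjoint, and $\Kcal$ is dualizable as a retract of $\Bcal$. The
formula for $q$ shows that $\ker(q)$ is the image of $f$, so we have a fiber
sequence in $\PrL$. It is also one in $\Prdual$: if $h$ is a left adjoint into
$\Acal$ and $fh$ is strongly left adjoint, then $h^{\Rup}\simeq(fh)^{\Rup}f$
preserves colimits. By (1), it is a cofiber sequence as well.
\end{proof}

\begin{recollection}\label{rec:Kan}
For a small $\infty$-category $\Ccal$, the $\infty$-category $\Fun(\Ccal,\Ecal)$
is dualizable, since $\Fun(\Ccal,-)$ preserves retracts and compact generation.
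Restriction along a functor $i\colon\Dcal\to\Ccal$ of small $\infty$-categories
has adjoints $i_\sharp\dashv i^*\dashv i_*$, given by Kan extension. Hence
$i_\sharp$ is strongly left adjoint, and left Kan extension makes
$\Fun(-,\Ecal)$ a functor $\Catinfty\to\Prdual$.

If $i$ is the inclusion of a full subcategory, then $i_\sharp$ and $i_*$ are
fully faithful, so $i^*$ restricts to an equivalence on the image of either one.
A functor $F$ lies in the image of $i_\sharp$, respectively $i_*$, if and only
if for every object $c$ outside $\Dcal$ the map
\[
  \colim_{d\to c,\ d\in\Dcal}F(d)\longrightarrow F(c),
  \qquad\text{respectively}\qquad
  F(c)\longrightarrow\lim_{c\to d,\ d\in\Dcal}F(d),
\]
is an equivalence \cite[\S4.3.2]{HTT}.
\end{recollection}

\subsection{Exodromy}\label{subsec:exodromy}

\begin{recollection}\label{rec:exodromy}
An exodromic stratified $\infty$-topos $(\Xcal,P)$
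\cite[Definition 2.2.10]{HPT} has a small exit-path $\infty$-category
$\Piinfty(\Xcal,P)$, equipped with a functor to $P$. We use two facts about it.
\begin{enumerate}
\item For dualizable $\Ecal$, there is a natural equivalence
$\Cons_P(\Xcal;\Ecal)\simeq\Fun(\Piinfty(\Xcal,P),\Ecal)$
\cite[Corollary 4.1.15]{HPT}.

\item Each stratum $\Xcal_p$, trivially stratified, is exodromic. Its exit-path
$\infty$-category is its shape $\Piinfty(\Xcal_p)$, and this is naturally
equivalent to the fiber of $\Piinfty(\Xcal,P)\to P$ over $p$
\cite[Corollary 3.1.17]{HPT}.
\end{enumerate}
In particular, (1) applied to $\Xcal_p$ gives
$\LC(\Xcal_p;\Ecal)\simeq\Fun(\Piinfty(\Xcal_p),\Ecal)$.
\end{recollection}

\section{Functors supported on one stratum}\label{sec:support}

In this section we identify the functors that vanish outside a single fiber.
This is the only step of the proof in which the order on $P$ plays a role.

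\begin{notation}
Fix a small $\infty$-category $\Ccal$, a poset $P$, and a functor
$s\colon\Ccal\to P$. For a subset $S\subset P$, let
$i_S\colon\Ccal_S\hookrightarrow\Ccal$ be the inclusion of the full subcategory
of objects lying over $S$. In subscripts we abbreviate $\{p\}$ to $p$. Let
\[
  \Fun_p(\Ccal,\Ecal)=\ker(i_{P\smallsetminus p}^*)\subset\Fun(\Ccal,\Ecal)
\]
be the full subcategory of functors that vanish outside $\Ccal_p$.
\end{notation}

\begin{lemma}\label{lem:support}
For every $p\in P$, restriction $\Fun_p(\Ccal,\Ecal)\to\Fun(\Ccal_p,\Ecal)$ is
an equivalence.
\end{lemma}

\begin{proof}
Put $Z=\{r\in P\mid r\leq p\}$. We apply Recollection~\ref{rec:Kan} twice, using
that empty limits and colimits in $\Ecal$ are zero. An object outside $\Ccal_Z$
has no morphism to an object of $\Ccal_Z$. So a functor on $\Ccal$ is right Kan
extended from $\Ccal_Z$ exactly when it vanishes outside $\Ccal_Z$. An object of
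$\Ccal_Z$ outside $\Ccal_p$ receives no morphism from an object of $\Ccal_p$. So
a functor on $\Ccal_Z$ is left Kan extended from $\Ccal_p$ exactly when it
vanishes outside $\Ccal_p$. Therefore both restriction functors
\[
  \Fun_p(\Ccal,\Ecal)\longrightarrow\Fun_p(\Ccal_Z,\Ecal)
  \longrightarrow\Fun(\Ccal_p,\Ecal)
\]
are equivalences.
\end{proof}

\section{Splitting results}\label{sec:splitting}

We first split off one stratum, which requires no hypothesis on $L$ or $P$. The
two theorems then follow.

\begin{notation}
For $S\subset P$, put $H(S)=\Lcont(\Fun(\Ccal_S,\Ecal))$. Left Kan extension
makes $H$ a functor from the poset of subsets of $P$ to $\Tcal$. The inclusions
of singletons give a map
\[
  \alpha_S\colon\bigoplus_{p\in S}H(\{p\})\longrightarrow H(S),
\]
natural in $S$. The map in Theorem~\ref{thm:functors} is $\alpha_P$. By
construction it is natural in $L$, in $\Ecal$, and in $s$.
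\end{notation}

\begin{proposition}\label{prop:one_stratum}
For every $p\in P$, the inclusions induce an equivalence
\[
  H(P\smallsetminus\{p\})\oplus H(\{p\})\xrightarrow{\ \sim\ }H(P).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:standard}(2) to $i_{P\smallsetminus p,\sharp}$, and then
apply $\Lcont$. This gives a fiber sequence
\[
  H(P\smallsetminus\{p\})\longrightarrow H(P)
  \xrightarrow{\ \Lcont(q)\ }\Lcont(\Fun_p(\Ccal,\Ecal)),
\]
where $q$ is left adjoint to the inclusion of $\Fun_p(\Ccal,\Ecal)$. The
composite $q\circ i_{p,\sharp}$ is left adjoint to the restriction functor of
Lemma~\ref{lem:support}, so it is an equivalence. Hence
$\Lcont(i_{p,\sharp})\colon H(\{p\})\to H(P)$ splits the fiber sequence. Since
$\Tcal$ is stable, the claim follows.
\end{proof}

\begin{corollary}\label{cor:functors}
The map $\alpha_P$ is an equivalence whenever $P$ is finite or $L$ is finitary.
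\end{corollary}

\begin{proof}
We first show by induction on cardinality that $\alpha_S$ is an equivalence for
every finite $S\subset P$. If $S$ is empty, both sides are zero. Otherwise pick
any $p\in S$. Then $\alpha_S$ is $\alpha_{S\smallsetminus p}\oplus\id$ followed
by the equivalence of Proposition~\ref{prop:one_stratum} for $\Ccal_S\to S$.
This completes the induction and settles the case of finite $P$.

Now let $L$ be finitary. The $\infty$-category $\Ccal$ is the filtered union,
hence the colimit, of its full subcategories $\Ccal_S$ with $S$ finite. So
restriction identifies $\Fun(\Ccal,\Ecal)$ with $\lim_S\Fun(\Ccal_S,\Ecal)$. By
Lemma~\ref{lem:standard}(1), and because $\Lcont$ is finitary, we get
$H(P)\simeq\colim_S H(S)$. Thus $\alpha_P$ is the filtered colimit of the
equivalences $\alpha_S$.
\end{proof}

\begin{corollary}\label{cor:topoi}
Suppose that $(\Xcal,P)$ is exodromic, and that $P$ is finite or $L$ is
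finitary. Then, naturally,
\[
  \Lcont(\Cons_P(\Xcal;\Ecal))
  \simeq\bigoplus_{p\in P}\Lcont(\LC(\Xcal_p;\Ecal))
  \simeq\bigoplus_{p\in P}\Lcont(\Fun(\Piinfty(\Xcal_p),\Ecal)).
\]
\end{corollary}

\begin{proof}
Take $\Ccal=\Piinfty(\Xcal,P)$ in Corollary~\ref{cor:functors}.
Recollection~\ref{rec:exodromy} identifies $\Fun(\Ccal,\Ecal)$ with
$\Cons_P(\Xcal;\Ecal)$, and $\Fun(\Ccal_p,\Ecal)$ with
$\Fun(\Piinfty(\Xcal_p),\Ecal)\simeq\LC(\Xcal_p;\Ecal)$.
\end{proof}

The proofs are now complete. We end by relating the argument to the
decompositions used in \cite{BH}.

\begin{remark}[the projections]
Lemma~\ref{lem:support} lets us regard the quotient functor as a functor
$q_p\colon\Fun(\Ccal,\Ecal)\to\Fun(\Ccal_p,\Ecal)$, left adjoint to extension by
zero. We have $q_p\,i_{p,\sharp}\simeq\id$. For $r\neq p$ we have
$q_p\,i_{r,\sharp}\simeq0$, since $i_{r,\sharp}$ factors through
$i_{P\smallsetminus p,\sharp}$. So $\Lcont(q_p)$ is the projection onto the
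$p$-th summand in Theorem~\ref{thm:functors}. When $p$ is minimal, $q_p$ is
restriction to $\Ccal_p$. When $p$ is maximal, it is the extra adjoint
$j_\sharp^{\mathrm{L}}$ of \cite[\S2]{BH} for the open subset $\{p\}$.
\end{remark}

\begin{example}\label{ex:not_semiorthogonal}
Let $\Ccal=P=\{0<1<2\}$, let $\Ecal$ be the $\infty$-category of spectra, and
take $p=1$. Put $h_k=i_{k,\sharp}(\mathbb{S})$. The mapping spectrum from $h_k$
to $h_l$ is $h_l(k)$, which is $\mathbb{S}$ for $k\geq l$. So there are nonzero
maps $h_2\to h_1\to h_0$. The middle object lies in the image of $i_{1,\sharp}$,
and the outer two lie in the image of $i_{\{0,2\},\sharp}$. These two images are
therefore not semi-orthogonal in either order, although
Proposition~\ref{prop:one_stratum} applies to them. The section $i_{1,\sharp}$
of $q_1$ is not an adjoint of $q_1$, and the proof does not need it to be one.
\end{example}

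\end{document}
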